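\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\DeclareMathOperator{\osc}{osc}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}

\title[Calder\'on--Zygmund operators on local Hardy spaces]{Calder\'on--Zygmund operators on local Hardy spaces over spaces of homogeneous type:\\ a characterization and the exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coacalle, Picon and Vasconcelos showed that a Campanato condition on $R^*1$ suffices for the boundedness on $h^p(X)$ of a Calder\'on--Zygmund operator $R$ whose kernel has extra power decay. We remove the decay hypothesis and prove a characterization: $R$ is bounded if and only if $R^*1$ satisfies a Campanato condition and the tails of the kernel are uniformly $p$-integrable. On each space $X$ we also determine exactly for which smoothness and decay the Campanato condition alone suffices. This enlarges the known range of $p$ to the optimal one, which can contain its endpoint. At the remaining endpoints we prove a weak type characterization. No reverse doubling is assumed.
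\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting}
Let $(X,d,\mu)$ be a space of homogeneous type. Thus $d$ is a quasi-metric, $d(x,y)\le A(d(x,z)+d(z,y))$, and $\mu$ is a Borel regular doubling measure for which balls are measurable with finite positive measure. The space may be bounded and may have isolated points. A ball $B=B(x_B,r_B)$ comes with a centre and a radius. Write
\[
V_r(x)=\mu(B(x,r)),\quad V(x,y)=V_{d(x,y)}(x),\quad
\osc(b,B)=\Big(\frac1{\mu(B)}\int_B|b-b_B|^2\Big)^{1/2},
\]
where $b_B$ is the mean of $b$ on $B$. Let $L^2_b$ be the space of $L^2$ functions with bounded support.

Let $\gamma$ be an upper dimension: $V_t(x)\lesssim(t/r)^\gamma V_r(x)$ for $r\le t$. Fix also $\gamma_0,\gamma_\infty\ge0$ with
\begin{equation}\label{dim}
V_t(x)\lesssim (t/r)^{\gamma_0}V_r(x)\quad(r\le t\le1),\qquad
V_t(x)\lesssim t^{\gamma_\infty}V_1(x)\quad(t\ge1).
\end{equation}
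The choice $\gamma_0=\gamma_\infty=\gamma$ is always possible.

Fix $\theta>0$ and a metric $\varrho$ with $c\,d^\theta\le\varrho\le d^\theta$; these exist by \cite{MS}. Let $[u]_\theta$ be the $\theta$-H\"older seminorm with respect to $d$. One may take for $\theta$ the wavelet regularity $\eta$ of \cite{AH}. Indeed, \cite[\S4]{AH} provides $\eta$-H\"older bump functions at every location and scale, so $\varrho(x,y)=\sup\{|u(x)-u(y)|:[u]_\eta\le1\}$ works. Throughout,
\begin{equation}\label{stand}
0<p\le1,\qquad \alpha=1/p-1,\qquad \alpha\gamma_0<\theta .
\end{equation}
The local Hardy space $h^p=h^p(X)$ is defined by atoms in \S2. The range \eqref{stand} covers the range $\gamma/(\gamma+\eta)<p\le1$ of \cite{HYY,CPV}, and there $h^p$ is the space of those papers. We call $R$ \emph{bounded on $h^p$} if $Rf\in h^p$ and $\|Rf\|_{h^p}\le C\|f\|_{h^p}$ for $f$ in the dense subspace $L^2_b$.

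Fix two functions $\omega,\sigma:(0,\infty)\to(0,1]$ such that
\begin{itemize}
\item $\omega$ is nondecreasing, $\omega(1)=1$, $\omega(t)t^{-\theta}$ is nonincreasing, and $\int_0^1\omega(t)\,dt/t<\infty$;
\item $\sigma$ is nonincreasing, $\sigma(1)=1$, and $\sigma(2t)\gtrsim\sigma(t)$.
\end{itemize}
The class $\CZ(\sigma,\omega)$ consists of the bounded operators $R$ on $L^2$ with $Rf(x)=\int K(x,y)f(y)\,d\mu(y)$ for $f\in L^2_b$ and a.e.\ $x\notin\operatorname{supp}f$, where, off the diagonal,
\begin{gather}
|K(x,y)|\le C\,\frac{\sigma(d(x,y))}{V(x,y)},\label{K1}\\
|K(x,y)-K(x,z)|+|K(y,x)-K(z,x)|\le \frac{C}{V(x,z)}\,\omega\Big(\frac{d(y,z)}{d(x,z)}\Big)
\quad\text{if }0<2A\,d(y,z)\le d(x,z).\label{K2}
\end{gather}
The norm $\|R\|_{\CZ}$ is $\|R\|_{L^2\to L^2}$ plus the best $C$. The case $\sigma\equiv1$ means no extra decay. The choice $\omega=\min(1,t^s)$, $\sigma=\min(1,t^{-\nu})$, with $0<s\le\theta$ and $\nu>0$, gives the \emph{inhomogeneous operators of order $(\nu,s)$} of \cite{CPV}.

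If $f\in L^2_b$ has mean zero, then $Rf\in L^1$. The identity $\int Rf=\int f\,R^*1$ therefore defines $R^*1\in L^2_{\rm loc}$ modulo constants. If $\int_1^\infty\sigma(t)\,dt/t<\infty$, this works for all $f\in L^2_b$, and $R^*1$ is a function. For $r_B\le1$ put
\[
W(B)=\begin{cases}V_1(x_B)^\alpha,&p<1,\\ 1+\log\big(V_1(x_B)/\mu(B)\big),&p=1.\end{cases}
\]
Our two quantities are
\[
\mathcal C_p(R)=\sup_{r_B<1}\frac{W(B)}{\mu(B)^{\alpha}}\osc(R^*1,B),\qquad
\mathcal T_p(R)=\sup_{x\in X}\frac1{V_1(x)^{\alpha}}\Big(\int_{d(x,y)\ge1}|K(y,x)|^p\,d\mu(y)\Big)^{1/p}.
\]

\subsection{Previous results}
On general spaces of homogeneous type, the best result known to us is due to Coacalle, Picon and Vasconcelos \cite[Theorems 1.2 and 1.3]{CPV}. Let $R$ have order $(\nu,s)$. For $p<1$ and $s\le\eta$, they prove that $R$ is bounded on $h^p$ if
\begin{equation}\label{old}
\min(\nu,s)>\alpha\gamma\qquad\text{and}\qquad\mathcal C_p(R)<\infty .
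\end{equation}
For $p=1$, they prove boundedness if
\begin{equation}\label{old1}
\osc(R^*1,B)\lesssim1/\log(2+1/r_B)\qquad(r_B<1).
\end{equation}
They prove no converse.

On $\mathbb R^n$, necessary and sufficient cancellation conditions for kernels with extra decay are due to Dafni, Lau, Picon and Vasconcelos \cite{DLPV1,DLPV2} and to Bui and Ly \cite{BL}. See \cite{BLL} for an earlier Schr\"odinger analogue. Lau and Vasconcelos \cite{LV} characterized the kernels of operators that map atoms to molecules with power decay. El Aoumari \cite{E} treats Euclidean molecules with $\ell^p$-Dini decay. For $p=1$ and spaces with reverse doubling, Ky \cite{Ky} gave necessary and sufficient conditions for operators of log-Dini type. For weak type bounds at the critical exponent on global Hardy spaces, see \cite{SYY}. The Euclidean theory also covers $p\le n/(n+1)$ by means of higher moments; we do not treat that range.

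\subsection{New results}
For $x\in X$, $0<r\le1$ and a nonincreasing $F\ge0$ with $F(r)=1$, let
\[
J(F;x,r)=\begin{cases}
\displaystyle V_r(x)^{p-1}\int_{d(x,y)\ge r}\Big(\frac{F(d(x,y))}{V(x,y)}\Big)^p d\mu(y),&p<1,\\[3mm]
\displaystyle \int_{d(x,y)\ge r}\frac{F(d(x,y))}{V(x,y)}\Big(1+\log\frac{\min\{V(x,y),V_1(x)\}}{V_r(x)}\Big)d\mu(y),&p=1.
\end{cases}
\]
Put $\Omega_r(t)=\min\{\omega(r/t),\sigma(t)\}$. Call $(x,r)$ \emph{admissible} if $r=1$, or if $r=d(x,z)\in(0,1)$ for some $z$. Consider the following two conditions on the volumes of balls:
\[
(\mathrm G)\quad\sup_{(x,r)\text{ admissible}}J(\Omega_r;x,r)<\infty,
\qquad\qquad
(\mathrm G_\infty)\quad\sup_xJ(\sigma;x,1)<\infty .
\]

\begin{thm}\label{A}
Assume $(\mathrm G)$. An operator $R\in\CZ(\sigma,\omega)$ is bounded on $h^p$ if and only if $\mathcal C_p(R)<\infty$ and $\mathcal T_p(R)<\infty$. Moreover,
\[
\|R\|_{\CZ}+\|R\|_{h^p\to h^p}\approx\|R\|_{\CZ}+\mathcal C_p(R)+\mathcal T_p(R).
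\]
Condition $(\mathrm G)$ holds for $\sigma\equiv1$ and $\omega=\min(1,t^s)$ whenever $s>\alpha\gamma$.
\end{thm}

So the cancellation condition in \eqref{old} is necessary, and the hypothesis on $\nu$ is replaced by a necessary and sufficient condition. Even on $\mathbb R$, Theorem \ref{A} covers bounded operators that do not map atoms to the molecules of \cite{DLPV1,LV} (Example \ref{ex1}). For $p=1$ it shows that \eqref{old1} is not necessary in general (Example \ref{ex2}).

The next theorem says exactly when the cancellation condition alone is enough.

\begin{thm}\label{B}
Assume $\int_1^\infty\sigma(t)\,dt/t<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(\mathrm G)$ and $(\mathrm G_\infty)$ hold.
\item[(b)] An operator $R\in\CZ(\sigma,\omega)$ is bounded on $h^p$ if and only if $\mathcal C_p(R)<\infty$.
\item[(c)] Every $R\in\CZ(\sigma,\omega)$ with $R^*1=0$ is bounded on $h^p$.
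\end{enumerate}
\end{thm}

\begin{cor}\label{C}
Let $0<s\le\theta$ and $\nu>0$. If
\begin{equation}\label{P}
\alpha\gamma_0<s,\qquad\alpha\gamma_\infty<\nu,\qquad
\alpha\Big(\frac{\gamma_0}s+\frac{\gamma_\infty-\gamma_0}\nu\Big)\le1,
\end{equation}
then an operator of order $(\nu,s)$ is bounded on $h^p$ if and only if $\mathcal C_p(R)<\infty$.

Conversely, suppose that $V_t(x)\approx t^{\gamma_0}$ for $t\le1$ and $V_t(x)\approx t^{\gamma_\infty}$ for $t\ge1$, with $\gamma_0,\gamma_\infty>0$. If \eqref{P} fails, then some operator of order $(\nu,s)$ with $R^*1=0$ is not bounded on $h^p$.
\end{cor}

For $\gamma_0=\gamma_\infty=\gamma$, \eqref{P} is the range in \eqref{old}. In general it is larger. For example, the three-dimensional Heisenberg group with a left-invariant Riemannian metric has $\gamma_0=3$, $\gamma_\infty=4$ and $\theta=1$. For $(\nu,s)=(1,\frac12)$, \eqref{old} requires $p>8/9$, while the exact range within \eqref{stand} is $p\ge7/8$.

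At the endpoints excluded by \eqref{P}, in particular when $\min(\nu,s)=\alpha\gamma$, we have a weak type result. Here $\M$ is the local grand maximal operator of \S\ref{secM}.

\begin{thm}\label{Dthm}
Let $p<1$, let $R$ have order $(\nu,s)$, and assume \eqref{P} with all three inequalities non-strict. Then $\|\M(Rf)\|_{L^{p,\infty}}\le C\|f\|_{h^p}$ for all $f\in L^2_b$ if and only if $\mathcal C_p(R)<\infty$.
\end{thm}

We use three classical ideas: chains of balls with geometrically growing measure \cite{MS,CPV}, the splitting of molecules into atoms \cite{CW}, and duality to pass from atoms to the whole space \cite{MSV}. We use without comment that $V_t(x)\approx V_t(y)$ when $d(x,y)\lesssim t$, and that the Hardy--Littlewood maximal operator is bounded on $L^2$.

\section{The space $h^p$}

An \emph{atom} (or $p$-atom) on $B$ is a function $a$ vanishing off $B$ such that $\|a\|_2\le\mu(B)^{1/2-1/p}$, and $\int a=0$ if $r_B<1$. Let $\Lambda$ be the space of $\varphi\in L^2_{\rm loc}$ with finite norm
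\[
\|\varphi\|_\Lambda=\sup_{a\text{ atom}}\Big|\int a\varphi\Big|
=\max\Big\{\sup_{r_B<1}\frac{\osc(\varphi,B)}{\mu(B)^\alpha},\ \sup_{r_B\ge1}\frac{\|\varphi\|_{L^2(B)}}{\mu(B)^{\alpha+1/2}}\Big\}.
\]
Note that $\osc(\varphi,B)\le\mu(B)^\alpha\|\varphi\|_\Lambda$ for every ball. The space $h^p\subset\Lambda^*$ consists of the sums $f=\sum\lambda_ja_j$ of atoms with $(\lambda_j)\in\ell^p$, and $\|f\|_{h^p}^p=\inf\sum|\lambda_j|^p$. It is complete, and $\|\cdot\|_{h^p}^p$ is subadditive. Every $f\in L^2_b$ is a multiple of an atom.

\subsection{Chains of balls}
Fix $B=B(x,r)$ with $r\le1$, and put $r_0=r$. Let $r_{k+1}$ be the smallest number $2^jr_k$, $j\ge1$, with $V_{r_{k+1}}(x)\ge2V_{r_k}(x)$. If there is none, then $\mu(X)\le2V_{r_k}(x)$, and $X$ is bounded because it has finite measure. In that case choose $r_{k+1}\ge\max(1,2r_k)$ with $B(x,r_{k+1})=X$, call $k+1$ \emph{terminal}, and stop. Put
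\[
B_k=B(x,r_k),\qquad E_0=B_0,\qquad E_k=B_k\setminus B_{k-1},\qquad e_k=e_{B_k},
\]
where $e_Q=\chi_Q/\mu(Q)$. The sets $E_k$ partition $X$, and
\[
r_k\ge2^kr,\qquad\mu(B_{k+1})\lesssim\mu(B_k),\qquad\mu(B_k)\ge2^{k-j-1}\mu(B_j)\quad(j\le k).
\]
Also $\mu(E_k)\ge\mu(B_k)/2$ unless $k$ is terminal. Let $k_*$ be the first index with $r_{k_*}\ge1$, so that $\mu(B_{k_*})\approx V_1(x)$. Set
\[
w_k=\mu(B_k)^\alpha\quad(p<1),\qquad w_k=1+\min(k,k_*)\quad(p=1).
\]
In both cases $w_{k_*}\approx W(B)$ and $w_{k+1}\approx w_k$.

\begin{lem}\label{chain}
We have $\|e_k-e_0\|_{h^p}\lesssim w_k$ and $\|e_B\|_{h^p}\lesssim W(B)$. Moreover,
\begin{equation}\label{disc}
1+J(F;x,r)\approx\mu(B)^{p-1}\sum_k\big(F(r_k)w_k\big)^p,
\end{equation}
and a terminal index may be omitted from the sum.
\end{lem}

\begin{proof}
Each $e_j-e_{j-1}$ is $C\mu(B_j)^\alpha$ times an atom, and so is $e_j$ when $j\ge k_*$. Summing over $j\le k$ gives the first bound, except when $p=1$ and $k>k_*$. In that case write $e_k-e_0=e_k-e_{k_*}+(e_{k_*}-e_0)$. The second bound follows from $e_0=e_{k_*}-(e_{k_*}-e_0)$.

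For $y\in E_k$ with $k\ge1$ we have $V(x,y)\approx\mu(B_k)$ and $F(r_k)\le F(d(x,y))\le F(r_{k-1})$. If $p=1$, the logarithmic factor in $J$ is comparable to $w_k$. So the part of $J$ coming from $E_k$ is at most a constant times the $(k-1)$st term on the right of \eqref{disc}. Unless $k$ is terminal, it is at least a constant times the $k$th term. The term $k=0$ equals $1$, and a terminal term is at most a constant times the preceding one.
\end{proof}

\subsection{Test functions}
Let $\D$ be the space of $\theta$-H\"older functions with bounded support. It is dense in $L^2$. Put
\[
\psi_{x,t}=\min\{1,(2-t^{-\theta}\varrho(x,\cdot))_+\},\qquad
\phi_{x,t}=\frac{\psi_{x,t}}{\int\psi_{x,t}},\qquad P_tg(x)=\int g\,\phi_{x,t}.
\]
There is a fixed $\kappa\ge1$ with $\chi_{B(x,t)}\le\psi_{x,t}\le\chi_{B(x,\kappa t)}$, and $[\psi_{x,t}]_\theta\le t^{-\theta}$. Hence
\begin{equation}\label{phi}
|\phi_{x,t}-\phi_{y,t}|\lesssim\Big(\frac{d(x,y)}t\Big)^\theta\frac{\chi_{B(x,Ct)}}{V_t(x)}\qquad\text{if }d(x,y)\le t.
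\end{equation}
So $P_t$ maps $L^2_b$ into $\D$, and $P_t1=1$. The $P_t$ are dominated by the Hardy--Littlewood operator. By density of $\D$, it follows that $P_tg\to g$ in $L^2$ as $t\to0$ for all $g\in L^2$. Along a chain we write $\psi_k=\psi_{x,r_k}$ and $\phi_k=\phi_{x,r_k}$.

\begin{lem}\label{sep}
We have $\D\subset\Lambda$. If $f\in h^p$ and $g\in L^2$ agree as functionals on $\D$, then they agree on $\Lambda\cap L^2$. If in addition $g=0$, then $f=0$.
\end{lem}

\begin{proof}
By \eqref{dim} and \eqref{stand},
\begin{equation}\label{nd}
(r/t)^\theta V_t(x)^\alpha\lesssim V_r(x)^\alpha\quad(r\le t\le1),\qquad
r_B^\theta\,W(B)\lesssim\mu(B)^\alpha\quad(r_B\le1).
\end{equation}
Balls of radius at least $1$ that meet a given bounded set have measure bounded below. Together with \eqref{nd}, this gives $\D\subset\Lambda$.

Let $\|\varphi\|_\Lambda\le1$. Fix $x_0$ and put $\Psi_n=\psi_{x_0,n}$ for $n\ge1$. If $r_B<1$, then $|\varphi_B|\lesssim W(B)$ by Lemma \ref{chain}, so
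\[
\osc(\Psi_n\varphi,B)\le\osc(\varphi,B)+r_B^\theta|\varphi_B|\lesssim\mu(B)^\alpha .
\]
On large balls use $|\Psi_n\varphi|\le|\varphi|$. Thus $\|\Psi_n\varphi\|_\Lambda\lesssim1$.

Next we show that $\|P_t\varphi\|_\Lambda\lesssim1$ for $t\le1$. If $r_B\ge t$, use $\|P_t\varphi-c\|_{L^2(B)}\lesssim\|\varphi-c\|_{L^2(CB)}$, with $c=\varphi_{CB}$ if $r_B<1$ and $c=0$ otherwise. If $r_B<t$, then \eqref{phi} and \eqref{nd} give
\[
\osc(P_t\varphi,B)\lesssim(r_B/t)^\theta\osc(\varphi,B(x_B,Ct))\lesssim\mu(B)^\alpha .
\]

Write $f=\sum\lambda_ja_j$. Since $P_t(\Psi_n\varphi)\in\D$,
\[
\sum_j\lambda_j\int a_jP_t(\Psi_n\varphi)=\int g\,P_t(\Psi_n\varphi).
\]
The integrals on the left are bounded uniformly in $j,t,n$. Let $t\to0$ and then $n\to\infty$. By dominated convergence the left side tends to $\langle f,\varphi\rangle$. The right side tends to $\int g\varphi$ if $\varphi\in L^2$, and it vanishes if $g=0$.
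\end{proof}

We say that $g\in L^2$ belongs to $h^p$ if it agrees on $\D$ with an element of $h^p$. That element is unique by the lemma.

For $p>\gamma/(\gamma+\eta)$, the maximal Hardy space of He, Yang and Yuan equals the space of atomic sums in the dual of their test space $\mathcal G$, with equivalent quasi-norms \cite[Theorem 4.13]{HYY}. With $\theta=\eta$ one has $\D\subset\mathcal G\subset\Lambda\cap L^2$; see \cite[\S4]{CPV}. So Lemma \ref{sep} identifies their space, and its $L^2$ elements, with ours.

\subsection{A maximal function}\label{secM}
Let $U_{x,t}=\{\psi_{x,t}>0\}$, an open set. For $0<t\le1$, an \emph{$(x,t)$-bump} is a function $\varphi$ vanishing off $U_{x,t}$ with $\|\varphi\|_\infty\le1/V_t(x)$ and $[\varphi]_\theta\le t^{-\theta}/V_t(x)$. An example is $\psi_{x,t}/V_t(x)$. Define
\[
\M g(y)=\sup\{|\langle g,\varphi\rangle|:\varphi\text{ is an $(x,t)$-bump and }y\in U_{x,t}\}.
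\]
This function is lower semicontinuous. The operator $\M$ is dominated by the Hardy--Littlewood operator, so it is bounded on $L^2$. For any chain and $j<k_*$ we have $\M g\ge|\int g\psi_j|/\mu(B_j)$ on $E_j$. Therefore
\begin{equation}\label{low}
\|\M g\|_1\ge\frac12\sum_{j<k_*}\Big|\int g\psi_j\Big|.
\end{equation}

\begin{lem}\label{max}
\begin{enumerate}
\item[(i)] If $0<q\le1$ and $(1/q-1)\gamma_0<\theta$, then $\|\M a\|_q\lesssim1$ for all $q$-atoms $a$.
\item[(ii)] For $g\in L^2\cap h^p$ we have $\|g\|_p\le\|\M g\|_p\lesssim\|g\|_{h^p}$.
\item[(iii)] If $r_B\le1$, then $\|e_B\|_{h^p}\approx W(B)$. For $p<1$, also $\|\M e_B\|_{L^{p,\infty}}\approx W(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $a$ be a $q$-atom on $B=B(x,r)$, and put $C_1=4A^2\kappa$. On $C_1B$ use H\"older's inequality and the $L^2$ bound. If $y\notin C_1B$ and some $U_{x',t}\ni y$ meets $B$, then $C_1r\le d(x,y)<C_1t\le C_1$. In particular $r<1$, so $a$ has mean zero. Thus, off $C_1B$,
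\[
\M a(y)\lesssim\mu(B)^{1-1/q}\Big(\frac r{d(x,y)}\Big)^\theta\frac{\chi_{B(x,C_1)}(y)}{V(x,y)}.
\]
By \eqref{dim}, the integral of the $q$th power is at most $C\sum_{j\ge0}2^{-j\theta q+j\gamma_0(1-q)}\lesssim1$.

(ii) The second inequality follows from (i). The first follows from $|P_tg|\le\M g$ and $P_tg\to g$.

(iii) The upper bounds follow from Lemma \ref{chain} and (ii). We have $\M e_B\ge1/V_1(x_B)$ on $B(x_B,1)$. This gives the lower bounds for $p<1$. For $p=1$ it gives $\|\M e_B\|_1\ge1$, and \eqref{low} gives $\|\M e_B\|_1\ge k_*/2$.
\end{proof}

\subsection{Testing on atoms}
Let $\{x_i\}$ be a maximal set of points at mutual distance at least $1$. The balls $B(x_i,1)$ cover $X$ with bounded overlap. Choose a measurable partition of $X$ into sets $Q_i\subset B(x_i,1)$. Each $g\chi_{Q_i}$ is a multiple of an atom on $B(x_i,1)$. So for $g\in L^2$,
\begin{equation}\label{unit}
\|g\|_{h^p}^p\le\sum_i\|g\|_{L^2(Q_i)}^pV_1(x_i)^{1-p/2}.
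\end{equation}
Call an atom \emph{basic} if its ball has radius at most $1$. If $g$ is an atom on a larger ball $B$, the sum in \eqref{unit} has finitely many nonzero terms. By H\"older's inequality it is at most $C\|g\|_2^p\mu(B)^{1-p/2}\le C$. Hence every atom is a finite combination of basic atoms with $\sum|\lambda_i|^p\lesssim1$.

\begin{lem}\label{ext}
If $R$ is bounded on $L^2$ and $\|Ra\|_{h^p}\le N$ for all basic atoms $a$, then $R$ is bounded on $h^p$ with norm at most $CN$.
\end{lem}

\begin{proof}
We have $\|Ra\|_{h^p}\lesssim N$ for all atoms. Let $R^t$ be the transpose of $R$ and let $\varphi\in\D$. Then $|\int aR^t\varphi|\lesssim N\|\varphi\|_\Lambda$ for all atoms, so $R^t\varphi\in\Lambda$. If $f\in L^2_b$ and $f=\sum\lambda_ja_j$ in $\Lambda^*$, it follows that $\int(Rf)\varphi=\sum\lambda_j\int(Ra_j)\varphi$. So $Rf$ agrees on $\D$ with $\sum\lambda_jRa_j\in h^p$, and the bound follows.
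\end{proof}

\section{Molecules}

Let $B=B(x,r)$ with $r\le1$, and let $F\ge0$ be nonincreasing with $F(r)=1$. An \emph{$F$-molecule at $B$} is a function $M$ with
\[
\|M\|_2\le\mu(B)^{1/2-1/p},\qquad
|M(y)|\le\mu(B)^{-\alpha}\frac{F(d(x,y))}{V(x,y)}\quad\text{for a.e. $y$ with }d(x,y)\ge4Ar.
\]
No cancellation is required. Fix $k_0$ with $2^{k_0}\ge4A$. Put $F_k=1$ for $k\le k_0$ and $F_k=F(r_{k-1})$ for $k>k_0$. With $m_k=\int_{E_k}M$, we have
\begin{equation}\label{pieces}
\|M\|_{L^2(E_k)}\lesssim\mu(B)^{-\alpha}F_k\,\mu(B_k)^{-1/2},\qquad
|m_k|\le\int_{E_k}|M|\lesssim\mu(B)^{-\alpha}F_k .
\end{equation}

\begin{lem}\label{mol}
Let $M$ be an $F$-molecule at $B$ with $J=J(F;x,r)<\infty$. Then $M\in L^1$ and
\[
\Big\|M-\Big(\int M\Big)e_B\Big\|_{h^p}^p\lesssim1+J.
\]
If $r=1$, then also $\|M\|_{h^p}^p\lesssim1+J$.
\end{lem}

\begin{proof}
By \eqref{disc}, $\sum_k(\mu(B)^{-\alpha}F_kw_k)^p\lesssim1+J$. Since $w_k\ge\mu(B)^\alpha$, this and \eqref{pieces} give $\|M\|_1\lesssim\mu(B)^{-\alpha}(1+J)^{1/p}$. In $L^2$ we have
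\begin{equation}\label{split}
M-\Big(\int M\Big)e_0=\sum_k\big[(M\chi_{E_k}-m_ke_k)+m_k(e_k-e_0)\big].
\end{equation}
The function $M\chi_{E_k}-m_ke_k$ has mean zero and vanishes off $B_k$. By \eqref{pieces} and Lemma \ref{chain}, the $k$th bracket has $h^p$ quasi-norm at most $C\mu(B)^{-\alpha}F_kw_k$. So the series converges in $h^p$ with the stated bound. For $r=1$, use also $\|e_B\|_{h^p}\le\mu(B)^\alpha$.
\end{proof}

For $R\in\CZ(\sigma,\omega)$, put $K^x(y)=K(y,x)$ if $d(x,y)\ge1$, and $K^x(y)=0$ otherwise. Summing over the chain of $B(x,1)$ gives
\begin{equation}\label{Kx}
\|K^x\|_2^2\lesssim\|R\|_{\CZ}^2\sum_k\mu(B_k)^{-1}\lesssim\|R\|_{\CZ}^2\,V_1(x)^{-1}.
\end{equation}

\begin{lem}\label{image}
There is $c>0$ with the following property. Let $\|R\|_{\CZ}\le1$, and let $a\ne0$ be an atom on a ball $B$ with centre $x$.
\begin{enumerate}
\item[(i)] If $r_B<1$, there is an admissible pair $(x,r)$ such that $B'=B(x,r)$ satisfies $W(B')\approx W(B)$, and $cRa$ is an $\Omega_r$-molecule at $B'$.
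\item[(ii)] If $r_B=1$, then $cRa$ is a $\sigma$-molecule at $B$, and $c\big(Ra-(\int a)K^x\big)$ is an $\Omega_1$-molecule at $B$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), $B\ne\{x\}$ because $a\ne0$ has mean zero. Choose $z\in B$ with $r:=d(x,z)>\frac12\sup_{w\in B}d(x,w)$. Then $B'\subset B\subset B(x,2r)$, so $\mu(B')\approx\mu(B)$ and $W(B')\approx W(B)$. In (ii), put $r=1$.

The $L^2$ bounds follow from the boundedness of $R$, from \eqref{Kx}, and from $\|a\|_1\le\mu(B)^{-\alpha}$. For $w\in B$ and $d(x,y)\ge4Ar$, \eqref{K1} and \eqref{K2} give
\[
|K(y,w)|\lesssim\frac{\sigma(d(x,y))}{V(x,y)},\qquad
|K(y,w)-K(y,x)|\lesssim\frac{\Omega_r(d(x,y))}{V(x,y)}.
\]
Integrate in $w$ against $a$, using $\int a=0$ in case (i).
\end{proof}

\section{Proof of Theorem \ref{A}}

By homogeneity assume $\|R\|_{\CZ}=1$.

\emph{Atoms on small balls.} By duality in $L^2(B)$,
\begin{equation}\label{Cp}
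\mathcal C_p(R)=\sup\Big\{W(B)\Big|\int Ra\Big|:\ a\text{ an atom on }B,\ r_B<1\Big\}.
\end{equation}
For such an atom, Lemmas \ref{image}(i) and \ref{mol} and condition $(\mathrm G)$ give $\|Ra-(\int Ra)e_{B'}\|_{h^p}\lesssim1$. Hence $Ra\in h^p$, and by Lemma \ref{max}(iii),
\begin{equation}\label{small}
1+\|Ra\|_{h^p}\approx1+W(B)\Big|\int Ra\Big| .
\end{equation}

\emph{Atoms on unit balls.} Let $a$ be an atom on $B(x,1)$. Lemmas \ref{image}(ii) and \ref{mol} give
\begin{equation}\label{large}
\Big\|Ra-\Big(\int a\Big)K^x\Big\|_{h^p}\lesssim1 .
\end{equation}
Here $|\int a|\le V_1(x)^{-\alpha}$, with equality for $a=V_1(x)^{-1/p}\chi_{B(x,1)}$. If $R$ is bounded on $h^p$, this choice of $a$ and Lemma \ref{max}(ii) give $\mathcal T_p(R)\lesssim1+\|R\|_{h^p\to h^p}$. By \eqref{Cp} and \eqref{small}, $\mathcal C_p(R)$ obeys the same bound. This proves necessity.

For sufficiency we claim that
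\begin{equation}\label{tail}
\|K^x\|_{h^p}^p\lesssim\|K^x\|_p^p+V_1(x)^{1-p}.
\end{equation}
Apply \eqref{unit} to $K^x$, and fix a large constant $C_2=C_2(A)$. Boundedly many $i$ have $d(x,x_i)\le C_2$, and by \eqref{Kx} each of them contributes at most $CV_1(x)^{1-p}$. For the other $i$ and $y,y'\in B(x_i,1)$, \eqref{K1} and the smoothness of $K$ in its first variable give
\[
|K^x(y')|\le|K^x(y)|+C\,\frac{\Omega_1(d(x,y))}{V(x,y)} .
\]
So the $i$th term of \eqref{unit} is at most
\[
V_1(x_i)\sup_{B(x_i,1)}|K^x|^p\lesssim\int_{B(x_i,1)}\Big[|K^x(y)|^p+\Big(\frac{\Omega_1(d(x,y))}{V(x,y)}\Big)^p\Big]d\mu(y).
\]
By bounded overlap, these terms sum to at most $C\|K^x\|_p^p+CV_1(x)^{1-p}J(\Omega_1;x,1)$. With $(\mathrm G)$, this proves \eqref{tail}.

By \eqref{Cp}--\eqref{tail}, $\|Ra\|_{h^p}\lesssim1+\mathcal C_p(R)+\mathcal T_p(R)$ for every basic atom. Lemma \ref{ext} now gives sufficiency and the norm equivalence.

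\emph{The last assertion.} For $p<1$, splitting the integral $J$ into dyadic annuli gives
\begin{equation}\label{dyad}
J(F;x,r)\lesssim\sum_{j\ge0}T(2^jr)^p,\qquad T(t)=F(t)\big(V_t(x)/V_r(x)\big)^\alpha .
\end{equation}
For $F=\Omega_r$ we have $T(2^jr)\lesssim2^{-j(s-\alpha\gamma)}$, so $(\mathrm G)$ holds. For $p=1$ and any $\sigma$, \eqref{disc} gives $J(\Omega_r;x,r)\lesssim\sum_k2^{-ks}(1+k)<\infty$. \qed

\section{Proof of Theorem \ref{B}}

By \eqref{K1}, $(\mathrm G_\infty)$ gives $\mathcal T_p(R)\lesssim\|R\|_{\CZ}$. So (a) implies (b) by Theorem \ref{A}. Clearly (b) implies (c). We assume (c) and prove (a).

\emph{Step 1: a uniform bound.} The class $\CZ(\sigma,\omega)$ is a Banach space. For $f\in L^2_b$, the assumption on $\sigma$ gives $\|Rf\|_1\le C_f\|R\|_{\CZ}$. Hence $Z=\{R:R^*1=0\}$ is a closed subspace. By (c), each $R\in Z$ has a unique bounded extension $\tilde R$ to $h^p$.

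The map $R\mapsto\tilde R$ has closed graph. Indeed, suppose that $R_n\to R$ in $Z$ and $\tilde R_n\to S$ in the operator quasi-norm. Then $\langle Sf,\varphi\rangle=\int(Rf)\varphi$ for $f\in L^2_b$ and $\varphi\in\D$, so $S=\tilde R$ by Lemma \ref{sep}. The closed graph theorem for $F$-spaces gives
\begin{equation}\label{unif}
\|Rf\|_{h^p}\lesssim\|R\|_{\CZ}\|f\|_{h^p}\qquad(R\in Z,\ f\in L^2_b).
\end{equation}

\emph{Step 2: test operators.} Since $\Omega_1\le\sigma$, it suffices to bound $J(F;x,r)$ uniformly in the two cases below. In each case we use the chain of $B=B(x,r)$ and define functions $u_k$, $f_0$ and $f$.
\begin{itemize}
\item[(I)] $r=1$ and $F=\sigma$. Put $u_k=\psi_k$ and $f=f_0=e_B$.
\item[(II)] $r=d(x,z)\in(0,1)$ and $F=\Omega_r$. With $\delta=r/(2A\kappa)$, put $u_k=\psi_{x,\delta}$ for all $k$, $f_0=e_{B(x,\delta)}$, and $f=f_0-e_{B(z,\delta)}$.
\end{itemize}
In case (II), $u_k$ vanishes off $B(x,r/(2A))$, which is disjoint from $B(z,\delta)$. Also $f$ has mean zero, vanishes off $B(x,2Ar)$, and satisfies $\|f\|_2\lesssim\mu(B)^{-1/2}$. So in both cases $f_0$ vanishes off $B$, and
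\[
\int f_0=1,\qquad u_kf=f_0,\qquad\|f\|_{h^p}\lesssim\mu(B)^\alpha .
\]
Since $r_k\ge2^kr$, the integrability assumptions on $\sigma$ and $\omega$ give
\begin{equation}\label{sumF}
\sum_kF(r_k)\lesssim1 .
\end{equation}
For a nonterminal index $n$, define
\[
R_nv=\sum_{k=0}^nF(r_k)\Big(\phi_k\int u_kv\,d\mu-u_kv\Big).
\]
Then $\int R_nv=0$ for all $v\in L^2$. We claim that $\|R_n\|_{\CZ}\lesssim1$, uniformly in $x$, $r$ and $n$.

The $L^2$ bound follows from \eqref{sumF} and $\|\phi_k\|_2\|u_k\|_2\lesssim1$. Multiplication operators have kernel zero, so $R_n$ has kernel $\sum_{k\le n}K_k$, where
\[
K_k(y,w)=F(r_k)\phi_k(y)u_k(w).
\]
We have $|K_k|\le\sigma(r_k)/\mu(B_k)$. Moving either variable by a distance $\varepsilon$ changes $K_k$ by at most $C\omega(\varepsilon/r_k)/\mu(B_k)$. This follows from the two inequalities
\[
\min\{1,(\varepsilon/r_k)^\theta\}\le\omega(\varepsilon/r_k),\qquad
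\omega(r/r_k)\min\{1,(\varepsilon/r)^\theta\}\le\omega(\varepsilon/r_k),
\]
the second of which is used for $u_k$ in case (II). Both are instances of $\omega(\lambda t)\ge\min(1,\lambda^\theta)\omega(t)$.

If $K_k(y,w)\ne0$, then $y,w\in B(x,\kappa r_k)$, and so
\begin{equation}\label{which}
r_k\gtrsim d(y,w),\qquad\mu(B_k)\gtrsim V(y,w).
\end{equation}
The two pairs of points in each difference in \eqref{K2} have comparable $d$ and $V$. So \eqref{which} also holds for every $k$ that contributes to such a difference. For these $k$ we have $\sigma(r_k)\lesssim\sigma(d(y,w))$ and $\omega(\varepsilon/r_k)\lesssim\omega(\varepsilon/d(y,w))$. The sum of $1/\mu(B_k)$ over them is at most $C/V(y,w)$. This proves \eqref{K1} and \eqref{K2}, and hence the claim.

By \eqref{unif}, the function
\[
g=R_nf=\sum_{k=0}^nF(r_k)(\phi_k-f_0)
\]
satisfies $\|g\|_{h^p}\lesssim\mu(B)^\alpha$.

\emph{Step 3: lower bounds.} Let $p<1$. For $1\le k\le n$, on $E_k$ we have $f_0=0$, and hence $g\gtrsim F(r_k)/\mu(B_k)$. By Lemma \ref{max}(ii),
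\[
\sum_{k=1}^nF(r_k)^p\mu(B_k)^{1-p}\lesssim\|g\|_p^p\lesssim\mu(B)^{1-p}.
\]

Let $p=1$. Since $\psi_j=1$ on $B$,
\[
-\int g\psi_j=\sum_{k=0}^nF(r_k)\Big(1-\int\phi_k\psi_j\Big).
\]
Each bracket is nonnegative and at least $1-C\mu(B_j)/\mu(B_k)$. For fixed $k$, the sum of the brackets over $j<\min(k,k_*)$ is therefore at least $\min(k,k_*)-C'$. By \eqref{low}, \eqref{sumF} and Lemma \ref{max}(ii),
\[
\sum_{k=0}^nF(r_k)w_k\lesssim\|\M g\|_1+\sum_kF(r_k)\lesssim1 .
\]
These bounds are uniform in $n$. In both cases \eqref{disc} gives $J(F;x,r)\lesssim1$, which is (a). \qed

\section{Power kernels}

\begin{proof}[Proof of Corollary \ref{C}]
By Theorem \ref{B}, we have to decide when $(\mathrm G)$ and $(\mathrm G_\infty)$ hold. For $p=1$, \eqref{P} always holds. In that case $(\mathrm G)$ was checked after \eqref{dyad}, and \eqref{disc} gives $J(\sigma;x,1)\lesssim\sum_k2^{-k\nu}$.

Let $p<1$, and put
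\[
\alpha_0=\alpha\gamma_0,\qquad\alpha_\infty=\alpha\gamma_\infty,\qquad\beta=\alpha_0/s,\qquad\xi=\beta s+(1-\beta)\nu .
\]
Then \eqref{P} reads $\alpha_0<s$, $\alpha_\infty<\nu$, $\alpha_\infty\le\xi$. By \eqref{dim}, the function $T$ in \eqref{dyad} satisfies
\begin{equation}\label{T}
T(t)\lesssim\begin{cases}
t^{\alpha_\infty-\nu},&F=\sigma,\ r=1,\ t\ge1,\\
(r/t)^{s-\alpha_0},&F=\Omega_r,\ r\le t\le1,\\
S(t):=r^{-\alpha_0}t^{\alpha_\infty}\min\{(r/t)^s,t^{-\nu}\},&F=\Omega_r,\ t\ge1.
\end{cases}
\end{equation}
If $\beta\le1$, bounding the minimum by a weighted geometric mean gives
\begin{equation}\label{S}
S(t)\le t^{\alpha_\infty-\xi}.
\end{equation}
If $s<\nu$, equality holds in \eqref{S} at $t_*=r^{-s/(\nu-s)}\ge1$, where the two entries of the minimum agree.

Assume \eqref{P}. The first two lines of \eqref{T} give convergent geometric series in \eqref{dyad}. By \eqref{S}, so does the third if $\alpha_\infty<\xi$. If $\alpha_\infty=\xi$, then $\xi<\nu$ and $\beta<1$ force $s<\alpha_\infty<\nu$. In that case
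\[
S(t)=\min\{(t/t_*)^{\alpha_\infty-s},(t/t_*)^{\alpha_\infty-\nu}\},
\]
and the dyadic sum of $S^p$ is again bounded uniformly in $r$. So $(\mathrm G)$ and $(\mathrm G_\infty)$ hold.

Now assume the two-sided volume bounds. Then \eqref{T} is two-sided. The chains have no terminal index and satisfy $r_{k+1}\lesssim r_k$, so \eqref{disc} gives $1+J\gtrsim\sum_jT(2^jr)^p$. No point is isolated, so there are arbitrarily small admissible radii. Suppose that \eqref{P} fails.
\begin{itemize}
\item If $\alpha_\infty\ge\nu$, then $J(\sigma;x,1)=\infty$.
\item If $\alpha_0\ge s$, then $1+J(\Omega_r;x,r)\gtrsim\log(1/r)$.
\item Otherwise $\xi<\alpha_\infty<\nu$, which forces $s<\nu$. Then $1+J(\Omega_r;x,r)\gtrsim S(t_*)^p=t_*^{p(\alpha_\infty-\xi)}$, and this tends to $\infty$ as $r\to0$.
\end{itemize}
In each case (a) of Theorem \ref{B} fails, and hence so does (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dthm}]
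We use the inequality of Stein, Taibleson and Weiss \cite{STW}: for $0<p<1$,
\begin{equation}\label{stw}
\Big\|\sum_jg_j\Big\|_{L^{p,\infty}}^p\le C_p\sum_j\|g_j\|_{L^{p,\infty}}^p .
\end{equation}

Let $M$ be an $F$-molecule at $B=B(x,r)$, where either $F=\Omega_r$, or $F=\sigma$ and $r=1$. By \eqref{T} and \eqref{S}, the non-strict inequalities give $T\lesssim1$. Hence $\mu(B)^{-\alpha}F_k\lesssim\mu(B_k)^{-\alpha}$. By \eqref{pieces}, $M\in L^1$, and $N_k=\sum_{j\ge k}m_j$ satisfies $|N_k|\lesssim\mu(B_k)^{-\alpha}$. Summation by parts in \eqref{split} gives, in $L^2$,
\[
M-\Big(\int M\Big)e_B=\sum_kb_k,\qquad b_k=M\chi_{E_k}-m_ke_k+N_k(e_k-e_{k-1}),
\]
where the last term is omitted for $k=0$. Each $b_k$ is a bounded multiple of a $p$-atom on $B_k$.

By \eqref{stand} we can choose $q<p$ with $(1/q-1)\gamma_0<\theta$. Lemma \ref{max}(i) and the $L^2$ bound give
\[
\|\M b_k\|_q^q\lesssim\mu(B_k)^{1-q/p},\qquad\|\M b_k\|_2\lesssim\mu(B_k)^{1/2-1/p}.
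\]
Given $\lambda>0$, use the first bound when $\mu(B_k)\le\lambda^{-p}$ and the second otherwise. Both sums are geometric, so Chebyshev's inequality yields
\[
\mu\Big\{\sum_k\M b_k>2\lambda\Big\}\lesssim\lambda^{-q}\lambda^{q-p}+\lambda^{-2}\lambda^{2-p}=2\lambda^{-p}.
\]
By Lemma \ref{max}(iii), it follows that
\[
1+\|\M M\|_{L^{p,\infty}}\approx1+W(B)\Big|\int M\Big| .
\]
When $r=1$ the right side is bounded, since $|N_0|\lesssim\mu(B)^{-\alpha}$. By Lemma \ref{image} and \eqref{Cp}, $\|\M(Ra)\|_{L^{p,\infty}}$ is bounded over the basic atoms if and only if $\mathcal C_p(R)<\infty$. In particular, this condition is necessary.

Suppose that it holds. By \eqref{stw}, the bound extends to all atoms. If $\varphi$ is an $(x,t)$-bump, then
\[
\Big|\int aR^t\varphi\Big|\le\inf_{B(x,t)}\M(Ra)\le V_t(x)^{-1/p}\|\M(Ra)\|_{L^{p,\infty}},
\]
so $R^t\varphi\in\Lambda$. Hence $\M(Rf)\le\sum|\lambda_j|\M(Ra_j)$ whenever $f\in L^2_b$ and $f=\sum\lambda_ja_j$ in $\Lambda^*$. Another application of \eqref{stw} finishes the proof.
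\end{proof}

\section{Two examples}

\begin{ex}[A bounded operator without molecular decay]\label{ex1}
Let $X=\mathbb R$ and $\frac12<p<1$. Take $0\le\Phi\in C_c^\infty(-\frac14,\frac14)$ with $\Phi(0)=1$. Put $\varepsilon_j=2^{-j\alpha/2}$ and
\[
k(x)=\sum_{j\ge1}2^{-j}\varepsilon_j\,\Phi\Big(\frac{x-2^j}{2^j\varepsilon_j}\Big).
\]
Then $k\in L^1$, $|k(x)|\lesssim|x|^{-1}$ and $|k'(x)|\lesssim|x|^{-2}$. So $Rf=k*f$ falls under Theorem \ref{A} with $\sigma\equiv1$ and $s=1$, and $R^*1$ is constant. Since
\[
\int k^p\approx\sum_j2^{j(1-p)}\varepsilon_j^{1+p}=\sum_j2^{-j\alpha(1-p)/2}<\infty,
\]
$R$ is bounded on $h^p(\mathbb R)$.

However, $k$ has decay order exactly $\nu=\alpha/2$, so \eqref{old} fails. Moreover $\int|x|^\alpha k(x)\,dx\approx\sum_j2^{j\alpha}\varepsilon_j^2=\infty$. Thus $R\chi_{(-1,1)}$ is not integrable against $|x|^\alpha$, whereas every molecule in the sense of \cite{DLPV1,LV} is.
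\end{ex}

\begin{ex}[Condition \eqref{old1} is not necessary]\label{ex2}
For $p=1$, doubling gives $W(B)\lesssim\log(2+1/r_B)$. So \eqref{old1} implies $\mathcal C_1(R)<\infty$. The converse fails.

Let $X=\{-1,1\}^{\mathbb N}$ with the uniform product measure. Put $d(x,y)=2^{-k^2}$, where $k\ge1$ is the first index with $x_k\ne y_k$. This is a doubling ultrametric space whose balls are the cylinders. Let $R$ be multiplication by the bounded function $b(x)=\sum_kk^{-2}x_k$. Its kernel is zero, and $R^*1=b$.

On a cylinder $B$ that fixes the first $n$ coordinates, $\osc(b,B)\approx(n+1)^{-3/2}$ and $W(B)\approx n+1$. So $R$ is bounded on $h^1$ by Theorem \ref{A}. But this cylinder is a ball of radius $2^{-n^2}$, and \eqref{old1} would require $\osc(b,B)\lesssim n^{-2}$.
\end{ex}

\end{document}
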